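\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\var}{\operatorname{var}_p}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Convergence of the mean curvature flow to calibrated submanifolds]
{Convergence of the mean curvature flow to special Lagrangian and coassociative submanifolds}
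\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an ambient manifold of bounded geometry, every complete special Lagrangian or
coassociative submanifold with bounded second fundamental form is shown to be dynamically
stable under the mean curvature flow, for square integrable perturbations. We assume no
symmetry, no asymptotic structure and no spectral gap, and the perturbations need not be
Lagrangian. In particular, all Lawlor necks are stable.

The proof rests on a Hodge heat equation for the restriction of the defining forms and on an
almost orthogonality estimate for the velocity. It also extends McLean's unobstructedness
theorem to all these submanifolds. An example shows that the exponent $2$ cannot be raised.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Immersions $F_t:\Sigma^m\to X$ into a Riemannian manifold move by mean curvature flow if
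\[
\partial_tF_t=H,
\]
where $H$ is the mean curvature vector. The fixed points are the minimal submanifolds, and
the calibrated submanifolds of Harvey and Lawson \cite{HL82} are among them. Thomas and Yau
\cite{TY02} and Joyce \cite{Joy15} proposed this flow as a way of finding special Lagrangian
submanifolds. Singularities do occur \cite{Nev13}, and Joyce's program relies on singularities
modelled on \emph{non-compact} special Lagrangians, above all on the Lawlor necks
\cite{Law89}. See \cite{SS26} for recent constructions of singularities with special
Lagrangian models. One would therefore like to know whether these models attract nearby flows.

For compact submanifolds, much is known. Simon's \L ojasiewicz inequality \cite{Sim83} applies
to local minimizers of volume in analytic manifolds. Tsai and Wang \cite{TW18,TW20} proved
dynamical stability of strongly stable minimal submanifolds, and Lotay and Schulze \cite{LS20}
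extended this to weak flows. Li \cite{Li12} proved convergence for compact Lagrangians whose
mean curvature is small in terms of, among other things, the volume and the first eigenvalue.
Ochoa Flores \cite{OF26} constructed convergent flows in the Kummer surface.

In the non-compact case, the Jacobi operator typically has continuous spectrum down to zero,
and it may have a kernel as well. The results we know of concern entire graphs
\cite{KL12,CCH12} or symmetric flows. The closest one is due to Su \cite{Su19}, who proved
convergence to the Lagrangian catenoid, the most symmetric Lawlor neck, for equivariant
Lagrangian initial data. To our knowledge, stability without symmetry was open for every
Lawlor neck, as was the stability of non-flat asymptotically conical coassociative submanifolds.

We solve this problem for all special Lagrangian and coassociative submanifolds with bounded
second fundamental form, see Theorem \ref{thm:stability}. The guiding idea comes from the work
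of Kr\"oncke and Petersen \cite{KP20} on the Ricci flow near Ricci-flat ALE manifolds. They
exploit that the linearized operator is the square of a Dirac operator, that certain geometric
derivatives of the perturbation commute with its heat flow and hence decay faster than a
general derivative, and that the reference geometry should move with the flow. We adapt these
three principles to the mean curvature flow. The heat kernel bounds of \cite{KP20} have no
counterpart in our generality, and Subsection \ref{subsec:outline} explains what replaces them.

\subsection{Geometric setup}
Throughout, $X$ is a complete Riemannian manifold of \emph{bounded geometry}: its injectivity
radius is positive, and its curvature tensor and all covariant derivatives of it are bounded.
We are in one of two cases.
\begin{itemize}
\item[(SL)] $X$ is Calabi--Yau of real dimension $2m\geq4$, with K\"ahler form $\omega$ and
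normalized parallel holomorphic volume form $\Omega$. We set $\Phi=(\omega,\Im\Omega)$ and
$G=\mathrm{SU}(m)$.
\item[(CA)] $X$ is a $7$-manifold with a parallel $G_2$-form $\varphi$. We set $\Phi=\varphi$,
$G=G_2$ and $m=4$.
\end{itemize}
In case (SL), all operations on forms act on the two components separately.

\begin{definition}
Let $\Sigma^m$ be connected and let $F:\Sigma\to X$ be an immersion with induced metric $g$ and
second fundamental form $A$. We call $F$ \emph{admissible} if $g$ is complete and $\n^jA$ is
bounded for every $j\geq0$. The \emph{defect} of $F$ is the closed form
\[
\beta:=F^*\Phi .
\]
We call $F$ \emph{calibrated} if $\beta=0$.
\end{definition}

Thus calibrated means special Lagrangian in case (SL) and coassociative in case (CA)
\cite{HL82}. By elliptic regularity, a complete calibrated immersion with bounded $A$ is
admissible.

\begin{example}
The following are admissible and calibrated:
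\begin{itemize}
\item the Lawlor necks in $\C^m$, and all other asymptotically conical or asymptotically
cylindrical special Lagrangian and coassociative submanifolds,
\item smooth algebraic curves in $\C^2$, after a hyperk\"ahler rotation,
\item products of admissible special Lagrangians, such as a Lawlor neck times $\R^k$,
\item all compact calibrated immersions and all their covers.
\end{itemize}
\end{example}

Let $F$ be calibrated. McLean \cite{McL98} showed that $v\mapsto F^*(\iota_v\Phi)$ identifies
normal fields with $1$-forms in case (SL) and with self-dual $2$-forms in case (CA). The
linearization of the defect is $v\mapsto dF^*(\iota_v\Phi)$. This is an operator of Dirac type,
and the Jacobi operator becomes the Hodge Laplacian. We call $v$ an \emph{infinitesimal
deformation} if $F^*(\iota_v\Phi)$ is closed.

\subsection{Main results}
The flow starting at an admissible immersion always means the maximal admissible solution,
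which is unique by \cite{CY07}.

\begin{thm}\label{thm:stability}
Let $\hat F:\Sigma\to X$ be a complete calibrated immersion with $|\hat A|\leq\Lambda$. For
every $\e>0$ there is $\delta=\delta(X,\Lambda,\e)>0$ with the following property. Let $v$ be a
normal field along $\hat F$, all of whose derivatives are bounded, with
\[
\norm{v}_{C^2}\leq\Lambda,\qquad \norm{v}_{H^1}\leq\delta .
\]
Then the mean curvature flow $F_t$ starting at $\exp_{\hat F}(v)$ exists for all $t\geq0$ and
stays $\e$-close to $\hat F$ in $C^1$. As $t\to\infty$, it converges uniformly, with all
derivatives, to a complete calibrated immersion.
\end{thm}

The maps $F_t$ themselves converge, without reparametrization. The limit is in general not a
reparametrization of $\hat F$. We deduce Theorem \ref{thm:stability} from a statement in which
no calibrated submanifold is given in advance.

\begin{thm}\label{thm:main}
For every $\Lambda$ there is $\delta_0=\delta_0(X,\Lambda)>0$ with the following property. Let
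$F_0$ be admissible with $|A|\leq\Lambda$. Suppose that its defect is $\beta_0=d\alpha_0$, where
\[
\delta:=\norm{\alpha_0}_{L^2}+\norm{\beta_0}_{L^2}\leq\delta_0 .
\]
Then the mean curvature flow starting at $F_0$ exists for all time and converges uniformly,
with all derivatives, to an admissible calibrated immersion. Moreover:
\begin{itemize}
\item[(i)] For all $j\geq0$ and $\tau>0$ there is $C=C(X,\Lambda,j,\tau)$ with
\[
\sup_{x\in\Sigma}\int_\tau^\infty|\n^jH|(x,t)\,dt\leq C\delta .
\]
\item[(ii)] There is $C=C(X,\Lambda)$ with $\norm{\beta}_{L^2}\leq C\delta t^{-1/2}$ and
$\norm{H}_{L^2}\leq C\delta t^{-1}$ for all $t\geq1$.
\end{itemize}
\end{thm}

\begin{rem}
The threshold $\delta_0$ depends neither on the volume nor on the spectrum of $\Sigma$. For a
compact Lagrangian with $\int_\Sigma\Im\Omega=0$ and first eigenvalue $\lambda_1$, the Poincar\'e
inequality allows the choice $\delta\leq(\lambda_1^{-1}+\lambda_1^{-1/2})\norm{H}_{L^2}$. So
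Theorem \ref{thm:main} also gives the convergence proved in \cite{Li12} in the Calabi--Yau case,
without a volume bound.
\end{rem}

For compact $\Sigma$, infinitesimal deformations are unobstructed \cite{McL98}. This has been
extended to conical and cylindrical ends by means of weighted Fredholm theory
\cite{Mar02,Pac04,JS05,Lot09}. The flow gives a version with no assumption on the ends.

\begin{cor}\label{cor:mclean}
Let $\hat F$ be a complete calibrated immersion with bounded second fundamental form, and let
$v\in L^2$ be an infinitesimal deformation. Then for all small $s$ there are admissible
calibrated immersions $F^s$ with
\[
\sup_\Sigma\operatorname{dist}\big(F^s,\exp_{\hat F}(sv)\big)\leq Cs^2 .
\]
\end{cor}

Our last result shows that $H^1$ cannot be replaced by $W^{1,q}$ in Theorem
\ref{thm:stability} for any $q>2$. For $c>0$, consider the Lagrangian catenoid
\[
L_c=\{\gamma\cdot(\cos\vartheta,\sin\vartheta)\mid\gamma\in\C,\ \Im\gamma^2=c,\ \vartheta\in\R\}
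\subset\C^2 .
\]
It has quadratic area growth. Let $r\geq1$ denote the distance to the origin on $L_1$.

\begin{thm}\label{thm:sharp}
For every small $\e>0$ there is a Lagrangian normal graph over $L_1$ of a field $v$ with
$|\n^jv|\leq C_j\e r^{-1-j}$ for all $j$, whose mean curvature flow exists for all time but does
not converge. It tends to $L_1$ along one sequence of times and to $L_{1+\e}$ along another.
The constants $C_j$ do not depend on $\e$.
\end{thm}

\begin{rem}
We make no claim about associative, Cayley or general complex submanifolds, whose deformations
can be obstructed. We also obtain no rate for the distance from $F_t$ to its limit.
\end{rem}

\subsection{Outline of the proof of stability}\label{subsec:outline}
\subsubsection{Avoiding the kernel}
\begin{prob}
The Jacobi operator may have an infinite-dimensional kernel, and there is no known moduli space
onto which the flow could be projected.
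\end{prob}
We study the defect instead of the graph function. It vanishes on every calibrated submanifold,
and we show that it satisfies
\[
\partial_t\beta=dU,\qquad U=-d^*\beta+Q,\qquad |Q|\leq C|A||\beta|^2 .
\]
Here $d^*$ belongs to the evolving metric, so the flow serves as its own reference geometry. Up
to quadratic terms, $U$ determines $H$. The defect keeps a primitive $\alpha$ with
$\partial_t\alpha=U$, and the energy identity for $\alpha$ should bound
$\int\norm{\beta}_{L^2}^2\,dt$. The use of a small primitive in place of an eigenvalue estimate
goes back to Joyce's construction of $G_2$-metrics \cite{Joy96}.

\subsubsection{Integrating the velocity}
\begin{prob}
Energy estimates only give $\int t\norm{U}_{L^2}^2\,dt<\infty$. This does not make
$\norm{U}_{L^2}$ integrable in time.
\end{prob}
At time $t$, the form $U$ is concentrated at frequencies of order $t^{-1/2}$. Its contributions
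from different dyadic time intervals are therefore almost orthogonal in $L^2$, and they can be
summed with arbitrary signs. Choosing the signs according to a point $x$ bounds
$\int|U(x,t)|\,dt$, uniformly in $x$.

\subsubsection{Handling the moving norm}
\begin{prob}
The energy identities contain the term $\iint\partial_tg*\alpha*\alpha$, and $\alpha$ need not
decay.
\end{prob}
Almost orthogonality implies that $g(x,\cdot)$ and $\alpha(x,\cdot)$ have finite $p$-variation
for some $p<2$, with a bound in $L^3(\Sigma)$. We estimate the time integral first, at each
point, by Young's inequality for Stieltjes integrals. The term is then cubic in the size of the
data, and a continuity argument closes.

\subsection{Structure of the paper}
Section \ref{sec:defect} derives the equation for the defect, and Section \ref{sec:short}
collects short-time estimates. The main a priori estimate is proved in Section
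\ref{sec:apriori}. Section \ref{sec:long} contains the proofs of the results stated above.

\section{The defect of an almost calibrated immersion}\label{sec:defect}

\subsection{Planes close to calibrated planes}
Let $P$ be an oriented Euclidean $m$-plane with orthonormal basis $e_i$. We write
$\lambda_i=e^i\wedge{}$ and $\iota_i=\iota_{e_i}$. Define an isometric involution $K$ by
\[
K(\xi,\zeta)=(-*^{-1}\zeta,\,-*\xi)\ \text{ on }\Lambda^1\oplus\Lambda^{m-1}\text{ in case (SL)},
\qquad K=*\ \text{ on }\Lambda^2\text{ in case (CA)}.
\]
Conjugation by the Hodge star interchanges $\iota_i\lambda_j$ and $\lambda_i\iota_j$. Hence
\begin{equation}\label{eq:K}
K\iota_i\lambda_j=\lambda_i\iota_jK .
\end{equation}
For an $m$-plane $P\subset T_xX$ and $\nu\in P^\perp$, put $\beta_P=\Phi|_P$ and
$\sigma_P(\nu)=(\iota_\nu\Phi)|_P$.

The group $G$ acts transitively on the planes with $\beta_P=0$ \cite{HL82}. Such a plane $P_0$ is
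thus given by $\{y=0\}$ in linear orthonormal coordinates $(x,y)$ in which
\[
\omega=\sum_j dx^j\wedge dy^j,\quad \Omega=\bigwedge_j(dx^j+i\,dy^j),
\qquad\text{or}\qquad
\varphi=\pm dy^{123}+\sum_a dy^a\wedge\omega_a .
\]
Here the $\omega_a$ form an orthogonal basis of the self-dual $2$-forms in $x$. This orients
$P_0$, and by continuity it orients all nearby planes. We use this orientation from now on.

\begin{lem}\label{lem:planes}
There is $\e_0>0$ such that the following holds on the set of $m$-planes with
$|\beta_P|\leq\e_0$.
\begin{itemize}
\item[(i)] The map $\sigma_P$ has a left inverse $J_P$.
\item[(ii)] There is a trilinear map $q_P$ with $(1-K)\sigma_P(\nu)=q_P(\beta_P,\beta_P,\nu)$.
\end{itemize}
Both $J_P$ and $q_P$ depend smoothly and $G$-equivariantly on $P$.
\end{lem}

\begin{proof}
In case (SL) we have $\sigma_{P_0}(\partial_{y^j})=(-dx^j,*dx^j)$, and in case (CA) we have
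$\sigma_{P_0}(\partial_{y^a})=\omega_a$. So $\sigma_{P_0}$ is an isomorphism onto $\ker(1-K)$.
This gives (i), by compactness of the Grassmannian.

Write a plane near $P_0$ as the image $P_B$ of $I_B=\mathrm{id}+B$, where $B:P_0\to P_0^\perp$.
The derivative of $I_B^*\Phi$ at $B=0$ is $B\mapsto\sum_j\lambda_j\sigma_{P_0}(Be_j)$. It is onto
$\Lambda^2\oplus\Lambda^m$ in case (SL), where it records the skew part and the trace of $B$. It
is onto $\Lambda^3=\Lambda^1\wedge\Lambda^2_+$ in case (CA). Hence the section
$P\mapsto\beta_P$ vanishes transversally.

Let $\rho$ be the reflection $(x,y)\mapsto(x,-y)$. Every monomial of $\Phi$ has odd degree in the
$dy$'s, so $\rho^*\Phi=-\Phi$. For $\nu\in P_0^\perp$, the vector $\nu_B=\nu-B^T\nu$ is normal to
$P_B$. We have $\rho I_B=I_{-B}$ and $\rho\nu_B=-\nu_{-B}$. Therefore
$I_B^*(\iota_{\nu_B}\Phi)$ is an even function of $B$. The induced metric $1+B^TB$ is even too,
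and so is the associated operator $K$. It follows that $I_B^*(1-K)\sigma_{P_B}(\nu_B)$ is even.
Since it vanishes at $B=0$, it vanishes there to second order.

By transversality and Taylor's theorem, $(1-K)\sigma_P$ is locally a quadratic form in $\beta_P$
with smooth coefficients. A partition of unity and averaging over $G$ give (ii).
\end{proof}

\subsection{The evolution of the defect}
The next identity is a nonlinear form of McLean's formula for the Jacobi operator.

\begin{prop}\label{prop:identity}
Let $F$ be an immersion with $|\beta|\leq\e_0$. Set
\begin{equation}\label{eq:QU}
Q:=\sum_{i,j}\lambda_i\iota_j\,q(\beta,\beta,A_{ij}),\qquad U:=-d^*\beta+Q .
\end{equation}
Then
\begin{equation}\label{eq:H}
F^*(\iota_H\Phi)=(1+K)U-KQ,\qquad\text{so}\qquad |H|\leq C\big(|U|+|A||\beta|^2\big).
\end{equation}
Along a mean curvature flow with $|\beta|\leq\e_0$, we have
\begin{equation}\label{eq:beta}
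\partial_t\beta=dU .
\end{equation}
\end{prop}

\begin{proof}
Put $\sigma_{ij}=\sigma(A_{ij})$, which is symmetric in $i$ and $j$. Since $\Phi$ is parallel,
$\n_i\beta=\sum_j\lambda_j\sigma_{ij}$. Using \eqref{eq:K}, we get
\[
d^*\beta=-\sum\iota_i\lambda_j\sigma_{ij},\qquad Kd^*\beta=-\sum\lambda_i\iota_jK\sigma_{ij}.
\]
From $\iota_i\lambda_j+\lambda_j\iota_i=\delta_{ij}$ and the symmetry of $\sigma_{ij}$,
\[
F^*(\iota_H\Phi)=\sum\sigma_{ii}=\sum(\iota_i\lambda_j+\lambda_i\iota_j)\sigma_{ij}.
\]
Adding the three identities and using Lemma \ref{lem:planes} (ii) gives
\[
F^*(\iota_H\Phi)+d^*\beta+Kd^*\beta=\sum\lambda_i\iota_j(1-K)\sigma_{ij}=Q .
\]
Thus $F^*(\iota_H\Phi)=U-Kd^*\beta=U+K(U-Q)$. The bound on $H$ follows from Lemma
\ref{lem:planes} (i). Finally, Cartan's formula gives $\partial_t\beta=dF^*(\iota_H\Phi)$, and
$Kd^*\beta$ is closed because $d{*}d^*=0$.
\end{proof}

\section{Short-time estimates for the mean curvature flow}\label{sec:short}

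\subsection{Regularity}
We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the $L^2$-norm and the $L^2$-product of the
current metric. The notation $a\lesssim b$ means $a\leq Cb$, where $C$ depends only on $X$, on
the bound for $|A|$ and on the order of the derivatives involved. In particular, $C$ never
depends on the length of the time interval.

We use the following standard facts, see \cite{Smo12,CY07}. An admissible immersion has an
admissible flow for a short time, and this flow continues as long as $A$ is bounded. If $\bar R$
is the curvature of $X$ and $D_t$ is the covariant time derivative, then
\begin{equation}\label{eq:standard}
\begin{aligned}
\partial_tg&=-2\ip{H}{A}_{TX},& D_tA&=\n^2H+(A*A+\bar R)*H,\\
D_tH&=\Delta H+(A*A+\bar R)*H,\quad& (\partial_t-\Delta)|A|^2&\leq C(1+|A|^2)^2 .
\end{aligned}
\end{equation}
The tangent planes turn with speed at most $C|\n H|$. If $|A|$ is bounded on $[0,T]$, then
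$|\n^jA|\lesssim\min\{t,1\}^{-j/2}$ and the injectivity radius of $g(t)$ is bounded below. So
Sobolev, interpolation and interior regularity estimates hold with uniform constants once $t$ is
bounded away from $0$.

\begin{lem}\label{lem:smoothing}
Consider an admissible flow on $[0,T]$ with $|A|\leq\Lambda'$, $|\beta|\leq\e_0$ and
$\beta_0\in L^2$. Then $\beta$ is continuous in $L^2$ on $[0,T]$, and $\beta$ and $H$ are smooth
in $H^j$ on $(0,T]$ for every $j$. Moreover:
\begin{itemize}
\item[(i)] For $u\in\{\beta,H\}$, $0<\tau\leq\frac12$ and $t\geq2\tau$,
\[
|\n^ju(x,t)|\leq C_{j,\tau}\int_{t-\tau}^t\int_{B(x,1)}|u|\,dV\,ds,\qquad
\norm{u(t)}_{H^j}^2\leq C_{j,\tau}\int_{t-\tau}^t\norm{u}^2\,ds .
\]
\item[(ii)] For $t>0$,
\[
\frac{d}{dt}\norm{\beta}^2+\norm{U}^2\leq C\norm{\beta}_{L^\infty}^2\norm{\beta}^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Since $d\beta=0$, equation \eqref{eq:beta} reads $\partial_t\beta=-(dd^*+d^*d)\beta+dQ$. We
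regard $dQ$ as linear in $(\beta,\n\beta)$. Its coefficients have bounded derivatives, because
$\n\beta$ is a contraction of $A$ with $\Phi$. So $\beta$ is a bounded solution of a linear
heat-type system with bounded coefficients, and it remains in $L^2$ by the usual weighted energy
estimate. By \eqref{eq:standard}, $H$ solves such a system too.

The first inequality in (i) is the interior estimate for these systems. The second follows by
squaring it and integrating in $x$. Together with \eqref{eq:H}, this gives the regularity claims.

For (ii), we use $\ip{dU}{\beta}=\ip{U}{d^*\beta}=\ip{U}{Q-U}$ and $|\partial_tg|\lesssim|H|$:
\[
\frac12\frac{d}{dt}\norm{\beta}^2\leq-\norm{U}^2+\norm{U}\norm{Q}+C\int_\Sigma|H||\beta|^2 .
\]
Now insert $|Q|\lesssim|\beta|^2$ and \eqref{eq:H}, and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The initial time interval}
Let $F_0$ be as in Theorem \ref{thm:main}. We may assume $\delta>0$. By \eqref{eq:standard}, the
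flow exists, with a bound on $A$, for a time depending only on $X$ and $\Lambda$. We multiply the
metric of $X$ by a large constant so that it exists on $[0,2]$, with $|A|\leq\Lambda_1$ for some
$\Lambda_1=\Lambda_1(X,\Lambda)$. This only changes constants.

\begin{lem}\label{lem:initial}
If $\delta$ is small, then $|\beta|\leq\e_0/2$ on $[0,2]$ and
\begin{equation}\label{eq:initial}
\sup_{[0,2]}\norm{\beta}^2+\int_0^2\big(\norm{U}^2+\norm{H}^2\big)\,dt\lesssim\delta^2 .
\end{equation}
Furthermore, $\beta(1)=d\alpha_1$ for a form $\alpha_1$ with $\norm{\alpha_1}_{H^j}\lesssim\delta$
for every $j$.
\end{lem}

\begin{proof}
As long as $|\beta|\leq\e_0$, Lemma \ref{lem:smoothing} (ii) and \eqref{eq:H} give
\eqref{eq:initial}. Since $|\n\beta|\lesssim1$, we have
$\norm{\beta}_{L^\infty}\lesssim\norm{\beta}^{2/(m+2)}\lesssim\delta^{2/(m+2)}$. By continuity,
both bounds hold on all of $[0,2]$.

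The form $\alpha_0+\int_0^1U\,dt$ is a primitive of $\beta(1)$ of norm $\lesssim\delta$. Let
$\alpha_1$ be its component $g(1)$-orthogonal to the closed $L^2$-forms. Then $d^*\alpha_1=0$ and
$d\alpha_1=\beta(1)$. The claim follows from elliptic estimates and Lemma \ref{lem:smoothing} (i).
\end{proof}

\section{The a priori estimate}\label{sec:apriori}

\subsection{Paths of finite \texorpdfstring{$p$}{p}-variation}
Fix $p=\frac74$. For a path $f$ on $[1,T]$ in a normed space, let
\[
\var f=\sup_{t_0<\dots<t_l}\Big(\sum_i|f(t_{i+1})-f(t_i)|^p\Big)^{1/p}.
\]
Since $p<2$, Young's inequality \cite{You36} states that continuous real paths satisfy
\begin{equation}\label{eq:young}
\Big|\int_1^Tf\,dh\Big|\leq C\big(\sup|f|+\var f\big)\var h,
\end{equation}
with $C$ independent of $T$. For a path $W$ of tensor fields, $\var W$ denotes the function
$x\mapsto\var W(x,\cdot)$ on $\Sigma$. Here and in the next lemma, norms refer to a fixed metric.
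The dyadic decomposition in the proof is the one used by Christ and Kiselev \cite{CK01}.

\begin{lem}\label{lem:variation}
Let $\nu\geq0$ be integrable on $[1,T]$. Let $W$ be an absolutely continuous path of continuous
tensor fields such that, for all bounded functions $c$ on $[1,T]$,
\[
\Big\lVert\int_1^Tc\,\partial_tW\,dt\Big\rVert_{L^2}
+\Big\lVert\int_1^Tc\,\partial_tW\,dt\Big\rVert_{L^\infty}
\leq\Big(\int_1^Tc^2\nu\,dt\Big)^{1/2}.
\]
Then $\norm{\var W}_{L^3}\leq C\big(\int_1^T\nu\,dt\big)^{1/2}$, where $C$ depends only on the
rank of the bundle.
\end{lem}

\begin{proof}
We may assume $\int\nu=1$. Let $\mathcal D_j$ be nested partitions of $[1,T]$ into $2^j$ intervals
of $\nu$-mass $2^{-j}$. Write $W_I$ for the increment of $W$ over $I$, and set
$S_j=(\sum_{I\in\mathcal D_j}|W_I|^2)^{1/2}$.

The choices $c=1_I$ give $\norm{S_j}_{L^2}\leq1$. The choices $c=\sum c_I1_I$ with $\sum c_I^2=1$
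give $|\sum c_IW_I(x)|\leq2^{-j/2}$ at every point. Applying this to each component of $W(x)$, we
get $\norm{S_j}_{L^\infty}\leq C2^{-j/2}$. Hence $\norm{S_j}_{L^3}\leq C2^{-j/6}$.

The path $W(x,\cdot)$ is a continuous function of the $\nu$-mass. Up to a set of zero mass, every
interval is a disjoint union of members of $\bigcup_j\mathcal D_j$, with at most two from each
$\mathcal D_j$. The inequalities of Minkowski and H\"older thus give
\[
\var W\leq2\sum_j\Big(\sum_{I\in\mathcal D_j}|W_I|^p\Big)^{1/p}\leq2\sum_j2^{j/14}S_j .
\]
The series converges in $L^3$ because $\frac1{14}<\frac16$.
\end{proof}

\subsection{The continuity hypothesis}
Let $g_1=g(1)$. For $T\geq1$, define
\[
N^2=\delta^2+\int_1^T\norm{\beta}^2dt,\qquad
L=\sup_{x\in\Sigma}\int_1^T\big(|H|+|\n H|+|\n^2H|\big)\,dt,\qquad
V=\norm{\var g}_{L^3(g_1)} .
\]

\begin{prop}\label{prop:apriori}
There are $\e_1>0$ and $C_1$, depending only on $X$ and $\Lambda$, with the following property. If
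the flow exists on $[0,T]$ and satisfies
\begin{equation}\label{eq:bootstrap}
|A|\leq\Lambda_1+1,\qquad|\beta|\leq\e_0,\qquad N+L+V\leq\e_1,
\end{equation}
then $N+L+V\leq C_1\delta$.
\end{prop}

We assume \eqref{eq:bootstrap} for the rest of this section, with $\e_1\leq1$ to be chosen. The
implied constants will not depend on $\e_1$. By \eqref{eq:standard} and $L\leq1$, the metrics
$g(t)$, $t\in[1,T]$, are uniformly equivalent to $g_1$, and their connections differ from that of
$g_1$ by bounded tensors. We fix $k=4m+2$. Time integrals are taken over $[1,T]$ unless limits are
shown.

Write $\ip{\eta}{\zeta}_{g(t)}=\int_\Sigma\mathfrak m_t(\eta,\zeta)\,dV_{g_1}$ for forms $\eta$ and
$\zeta$. Since $\mathfrak m_t$ is a smooth pointwise function of $g(t)$, we have
$\var\mathfrak m\lesssim\var g$. We apply \eqref{eq:young} at each point, with $f=W\otimes W$ and
$h=\mathfrak m$, and then use H\"older's inequality. For every continuous path of forms $W$ and
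every $t_0\in[1,T]$, this gives
\begin{equation}\label{eq:trilinear}
\Big|\int_\Sigma\int(\partial_t\mathfrak m)(W,W)\,dt\,dV_{g_1}\Big|
\lesssim V\big(\norm{W(t_0)}_{L^3}+\norm{\var W}_{L^3}\big)^2 .
\end{equation}

\subsection{Decay of the defect and of the velocity}

\begin{lem}\label{lem:decay}
We have
\[
\sup_{[1,T]}\big(t\norm{\beta}_{H^k}^2+t^2\norm{U}^2\big)
+\int\big(\norm{\beta}_{H^k}^2+t\norm{U}^2+t\norm{H}_{H^k}^2+t^2\norm{dU}^2\big)\,dt\lesssim N^2 .
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:smoothing} (i) and \eqref{eq:initial} give $\int\norm{\beta}_{H^k}^2dt\lesssim N^2$.
Put $b=\norm{\beta}_{L^\infty}$, so that $\int b^2dt\lesssim1$. By Lemma \ref{lem:smoothing} (ii),
\[
\frac{d}{dt}\big(t\norm{\beta}^2\big)+t\norm{U}^2\leq\norm{\beta}^2+Cb^2\,t\norm{\beta}^2 .
\]
Gronwall's lemma yields $\sup t\norm{\beta}^2+\int t\norm{U}^2dt\lesssim N^2$. By Lemma
\ref{lem:smoothing} (i), we then have $t\norm{\beta}_{H^k}^2\lesssim N^2$, and hence
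$b\lesssim Nt^{-1/2}$. Now \eqref{eq:H} gives $\int t\norm{H}^2dt\lesssim N^2$. Lemma
\ref{lem:smoothing} (i) upgrades this to $\int th^2dt\lesssim N^2$, where $h=\norm{H}_{H^k}$.

It remains to treat $t^2\norm{U}^2$ and $t^2\norm{dU}^2$. For every fixed form $\eta\in H^1$,
\begin{equation}\label{eq:weak}
\ip{U}{\eta}=-\ip{\beta}{d\eta}+\ip{Q}{\eta}.
\end{equation}
We differentiate this in $t$, use \eqref{eq:beta}, and then set $\eta=U(t)$. This gives
\[
\frac12\frac{d}{dt}\norm{U}^2+\norm{dU}^2\lesssim
\int_\Sigma\Big(|H||U|^2+|H||Q||U|+|H||\beta||dU|+|\partial_tQ||U|\Big).
\]
By \eqref{eq:QU}, \eqref{eq:beta} and \eqref{eq:standard},
\[
|\partial_tQ|\lesssim|\beta||dU|+|\beta|^2\big(|H|+|\n H|+|\n^2H|\big).
\]
So the right hand side above is at most a constant times
$h\norm{U}^2+b^2h\norm{U}+b(h+\norm{U})\norm{dU}$. After absorbing $\norm{dU}$, we have
\[
\frac{d}{dt}\norm{U}^2+\norm{dU}^2\lesssim h\norm{U}^2+t^{-1}\big(h^2+\norm{U}^2\big).
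\]
Let $y=\sup t\norm{U}$. Multiply by $t^2$ and integrate. Since $\norm{U(1)}\lesssim\delta$,
\[
y^2+\int t^2\norm{dU}^2dt\lesssim N^2+y\int th\norm{U}\,dt\lesssim N^2+yN^2 .
\]
As $N\leq1$, the lemma follows.
\end{proof}

We record these bounds in the positive weight
\begin{equation}\label{eq:mu}
\mu(t):=\norm{\beta}_{H^k}^2+t^2\norm{dU}^2+\delta^2t^{-2},\qquad\int\mu\,dt\lesssim N^2 .
\end{equation}
Since $H^k$ is an algebra, we have $\norm{Q}_{H^k}\lesssim\mu$ and
$\norm{U}_{H^{k-1}}\lesssim\mu^{1/2}$.

\subsection{Almost orthogonality of the velocity}
The following lemma is the heart of the proof. We write $\norm{c}_\mu^2=\int c^2\mu\,dt$.

\begin{lem}\label{lem:orth}
If $\e_1$ is small enough, then for all functions $c\in L^2([1,T])$,
\[
\Big\lVert\int cU\,dt\Big\rVert_{L^2(g_1)}\lesssim\norm{c}_\mu,
\qquad\text{and}\qquad
\sup_{x\in\Sigma}\int\frac{|U(x,t)|^2}{\mu(t)}\,dt\lesssim1 .
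\]
\end{lem}

\begin{proof}
Let $\Theta$ be the best constant in the first inequality, and let $\Xi^2$ be the supremum in the
second. Both are finite, since $T<\infty$.

\emph{Step 1: $\Xi\lesssim1+\Theta$.} We have $d^*U=d^*Q$, so $\norm{d^*U}_{H^m}\lesssim\mu$. By
interpolation,
\[
\norm{dU}_{H^m}\lesssim\norm{dU}^{3/4}\norm{dU}_{H^{4m}}^{1/4}\lesssim t^{-3/4}\mu^{1/2}.
\]
Put $E=\mu+t^{-3/4}\mu^{1/2}$, and note that $\int E^2\mu^{-1}dt\lesssim1$. The interior estimate
for the elliptic operator $d+d^*$ gives, on $g_1$-balls,
\[
\sup_{B(x,1)}\big(|U|+|\n U|\big)\lesssim\norm{U}_{L^2(B(x,2))}+E .
\]
Fix $x$ and a small radius $s$. In $g_1$-normal coordinates at $x$, let $\ell_I(U)$ be the
average of the component $U_I$ over $B(x,s)$. Then
\[
|U(x,t)|\lesssim\sum_I|\ell_I(U(t))|+s\big(\norm{U}_{L^2(B(x,2))}+E\big).
\]
Each $\ell_I$ is a time-independent functional on $L^2$ of norm $\lesssim s^{-m/2}$. We apply it
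to $\int cU\,dt$ with $c=\ell_I(U)/\mu$ and obtain
$\int\ell_I(U)^2\mu^{-1}dt\lesssim s^{-m}\Theta^2$. By Fubini's theorem,
$\int\norm{U}^2_{L^2(B(x,2))}\mu^{-1}dt\lesssim\Xi^2$. Taking the supremum over $x$, we arrive at
\[
\Xi^2\lesssim s^{-m}\Theta^2+s^2(\Xi^2+1).
\]
A small fixed $s$ proves the claim.

\emph{Step 2: $\Theta\lesssim1$.} Let $\norm{c}_\mu=1$ and set $W(t)=\int_t^TcU\,ds$. Then
$\norm{W(t)}\lesssim\Theta$ for all $t$. For every bounded function $c'$, we have
\[
\Big\lVert\int c'cU\,dt\Big\rVert_{L^2}\leq\Theta\norm{c'c}_\mu,\qquad
\Big\lVert\int c'cU\,dt\Big\rVert_{L^\infty}\lesssim\Xi\norm{c'c}_\mu,
\]
the latter by the Cauchy--Schwarz inequality. So Lemma \ref{lem:variation}, with $\nu$ a multiple
of $c^2\mu$, and Step 1 give
\begin{equation}\label{eq:varW}
\norm{\var W}_{L^3}\lesssim\Theta+\Xi\lesssim1+\Theta .
\end{equation}
We differentiate $\norm{W(t)}^2_{g(t)}$ and use $W(T)=0$ and \eqref{eq:weak}:
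\[
\norm{W(1)}^2=-2\int c\ip{\beta}{dW}\,dt+2\int c\ip{Q}{W}\,dt
-\int_\Sigma\int(\partial_t\mathfrak m)(W,W)\,dt\,dV_{g_1}.
\]
Put $f=|c|\mu^{1/2}$, so that $\int f^2dt=1$. Since $d$ does not depend on the metric,
\[
\norm{dW(t)}\lesssim\int_t^T|c|\norm{dU}\,ds\leq\int_t^Tf(s)\frac{ds}{s}.
\]
By Hardy's inequality, $\int\norm{dW}^2dt\lesssim1$. As $|c|\norm{\beta}\leq f$, the first term is
$\lesssim1$. The second term is $\lesssim\Theta\int|c|\mu\,dt\lesssim\Theta N$. The third is
$\lesssim V(1+\Theta)^2$, by \eqref{eq:trilinear} with $t_0=T$ and \eqref{eq:varW}. Taking the
supremum over $c$, we find
\[
\Theta^2\lesssim1+\e_1(1+\Theta)^2 .
\]
For small $\e_1$, this gives $\Theta\lesssim1$, and then $\Xi\lesssim1$ by Step 1.
\end{proof}

\subsection{Closing the estimates}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
\emph{The bound on $L$.} By \eqref{eq:H} and Lemma \ref{lem:orth}, for all $x\in\Sigma$ and
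$s\in[1,T]$,
\begin{equation}\label{eq:tail}
\int_s^T|H(x,t)|\,dt\lesssim\int_s^T\big(|U(x,t)|+\mu\big)\,dt
\lesssim\Big(\int_s^T\mu\,dt\Big)^{1/2}\lesssim N .
\end{equation}
We integrate the first inequality of Lemma \ref{lem:smoothing} (i) in time, and use
\eqref{eq:initial} for the interval $[\frac12,1]$. This yields
\begin{equation}\label{eq:derivs}
\sup_{x\in\Sigma}\int|\n^jH|\,dt\lesssim N\qquad\text{for every }j .
\end{equation}
In particular, $L\lesssim N$.

\emph{The bound on $V$.} Let $Z(t)=\int_1^tU\,ds$. Lemmas \ref{lem:orth} and \ref{lem:variation}
give
\begin{equation}\label{eq:Z}
\sup_t\norm{Z(t)}+\norm{\var Z}_{L^3}\lesssim N .
\end{equation}
By \eqref{eq:standard} and \eqref{eq:H},
\[
\partial_tg=\Gamma U+O(|\beta|^2),\qquad\Gamma U:=-2\ip{J(1+K)U}{A}_{TX}.
\]
At each point, $\Gamma$ is a bounded path of linear maps with
$|\partial_t\Gamma|\lesssim|H|+|\n H|+|\n^2H|$. So its total variation is $\lesssim L\leq1$. For
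$s<t$, integration by parts gives
\[
\int_s^t\Gamma U\,dr=\Gamma(t)\big(Z(t)-Z(s)\big)-\int_s^t\partial_r\Gamma\,\big(Z(r)-Z(s)\big)\,dr .
\]
This is bounded by a constant times the oscillation of $Z$ on $[s,t]$. Consequently,
\[
\var g\lesssim\var Z+\int|\beta|^2dt,\qquad\text{and so}\qquad V\lesssim N+\int\mu\,dt\lesssim N .
\]

\emph{The bound on $N$.} Put $\alpha=\alpha_1+Z$, with $\alpha_1$ from Lemma \ref{lem:initial}.
Then $d\alpha=\beta$ and $\partial_t\alpha=U$. By \eqref{eq:weak},
\[
\norm{\alpha(T)}^2+2\int\norm{\beta}^2dt=\norm{\alpha_1}^2+2\int\ip{Q}{\alpha}\,dt
+\int_\Sigma\int(\partial_t\mathfrak m)(\alpha,\alpha)\,dt\,dV_{g_1}.
\]
By \eqref{eq:Z}, the second term on the right is $\lesssim N\int\mu\,dt\lesssim N^3$. By
\eqref{eq:trilinear} with $t_0=1$, the last one is $\lesssim VN^2\lesssim N^3$. Therefore
$N^2\lesssim\delta^2+\e_1N^2$. For small $\e_1$ we get $N\lesssim\delta$, which completes the
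proof.
\end{proof}

\section{Long-time behaviour of the flow}\label{sec:long}

\subsection{Existence and convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:initial}, \eqref{eq:bootstrap} holds with strict inequalities for $T=1$ if
$\delta$ is small. The quantities $N$, $L$ and $V$ are continuous in $T$. For $V$, this holds
because it changes by at most $C\int_T^{T'}\norm{H}_{L^3}dt$ between $T$ and $T'$.

Suppose that \eqref{eq:bootstrap} holds on $[0,T]$. Proposition \ref{prop:apriori} gives
$N+L+V\leq C_1\delta$. The equation for $D_tA$ in \eqref{eq:standard} then gives
$|A|\leq\Lambda_1+C\delta$, and Lemma \ref{lem:decay} gives $|\beta|\lesssim\delta$ on $[1,T]$. For
small $\delta$, all inequalities in \eqref{eq:bootstrap} are therefore strict. The flow continues
while $A$ is bounded, so it exists for all time and \eqref{eq:bootstrap} holds for every $T$.

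Part (ii) follows from Lemma \ref{lem:decay} and \eqref{eq:H}. Part (i) follows from
\eqref{eq:derivs} on $[1,\infty)$, and from Lemma \ref{lem:smoothing} (i) and \eqref{eq:initial}
on $[\tau,1]$.

Since $\mu$ is integrable on $[1,\infty)$, \eqref{eq:tail} and Lemma \ref{lem:smoothing} (i) imply
\[
\sup_{x\in\Sigma}\int_s^\infty|\n^jH|\,dt\to0\qquad\text{as }s\to\infty,
\]
for every $j$. By \eqref{eq:standard}, the metrics $g(t)$ and then the maps $F_t$ converge
uniformly with all derivatives. The limit metric is equivalent to $g_1$, so the limit is an
admissible immersion. Its defect vanishes by Lemma \ref{lem:decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
By interpolation, $\norm{v}_{C^1}$ is small if $\delta$ is small. So the maps
$f_s=\exp_{\hat F}(sv)$, $s\in[0,1]$, are admissible immersions, with second fundamental forms
bounded in terms of $X$ and $\Lambda$. Since $\hat F^*\Phi=0$, the homotopy formula gives
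\begin{equation}\label{eq:homotopy}
f_1^*\Phi=d\alpha_0,\qquad\alpha_0=\int_0^1f_s^*(\iota_{\partial_sf}\Phi)\,ds .
\end{equation}
We have $|\alpha_0|\lesssim|v|$ and $|f_1^*\Phi|\lesssim|v|+|\n v|$. Thus Theorem \ref{thm:main}
applies to $F_0=f_1$. Since $|H|+|\n H|\lesssim t^{-1/2}$ for $t\leq1$, part (i) of that theorem
gives
\[
\sup_\Sigma\int_0^\infty\big(|H|+|\n H|\big)\,dt\leq C\sqrt\tau+C_\tau\delta
\]
for all $\tau\in(0,1]$. The left hand side controls the $C^1$-distance from $F_t$ to $F_0$. We
make it small by choosing first $\tau$ and then $\delta$.
\end{proof}

\subsection{Unobstructedness of deformations}

\begin{proof}[Proof of Corollary \ref{cor:mclean}]
The form $\sigma=\hat F^*(\iota_v\Phi)$ is closed and satisfies $K\sigma=\sigma$. So it is also
coclosed, and elliptic estimates give $v\in H^j$ for every $j$.

Let $F_0=\exp_{\hat F}(sv)$, and let $\alpha_0$ be given by \eqref{eq:homotopy} with $sv$ in place
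of $v$. Then $\alpha_0-s\sigma$ is another primitive of $\beta_0$, and it is $O(s^2)$ in every
$H^j$. Hence so is $\beta_0$, and Theorem \ref{thm:main} applies with $\delta=O(s^2)$. Let $F^s$ be
the limit of the flow.

By \eqref{eq:H}, the initial mean curvature is $O(s^2)$ in $L^\infty$. By \eqref{eq:standard} and
the maximum principle, this persists on $[0,1]$. Together with Theorem \ref{thm:main} (i), we
obtain $\sup_\Sigma\int_0^\infty|H|\,dt=O(s^2)$.
\end{proof}

\subsection{Optimality of the exponent}
We use the classical reduction of the equivariant flow to a flow of plane curves, see
\cite{Nev07} and, for the variable $\gamma^2$, \cite{LO24}. Oscillation caused by slowly decaying
data is known for other parabolic equations, for instance for the harmonic map flow \cite{GNT10}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
A curve $\gamma$ in the open first quadrant of $\C$ generates the Lagrangian surface
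$\{\gamma\cdot(\cos\vartheta,\sin\vartheta)\}$. Its Lagrangian angle is
$\theta=\arg(\gamma\gamma')$. Under the mean curvature flow, the normal speed of $\gamma$ is the
derivative of $\theta$ with respect to arclength.

Put $z=\gamma^2=x+iw$. Then $|d\gamma|^2=|dz|^2/(4|z|)$, and $\theta$ is the tangent angle of the
curve $z$. For a graph $w=w(x,t)$, the flow becomes
\begin{equation}\label{eq:curve}
\frac{w_t}{4\sqrt{x^2+w^2}}=\partial_x\theta,\qquad\theta=\arctan w_x .
\end{equation}
The constant solution $w=c$ is the catenoid $L_c$.

\emph{Step 1: a class of global solutions.} Fix a smooth nondecreasing function $\chi$ with
$\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. We consider the initial data
\begin{equation}\label{eq:data}
w_0(x)=1+\e\sum_{i=1}^{l}(-1)^{i+1}\chi(|x|/R_i),\qquad R_1\geq1,\quad R_{i+1}\geq4R_i,
\quad l\leq\infty .
\end{equation}
They satisfy $1\leq w_0\leq1+\e$ and $|\partial_x^jw_0|\leq C_j\e(1+|x|)^{-j}$ for $j\geq1$. On
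$L_1$, the function $1+|x|$ is comparable to $r^2$, and $d\gamma=dz/(2\gamma)$. So the associated
surfaces are normal graphs over $L_1$ with $|\n^jv|\leq C_j\e r^{-1-j}$.

Let $s$ be arclength along the profile curve of $L_1$, so that $dx/ds=2(1+x^2)^{1/4}$. In this
variable, \eqref{eq:curve} reads
\[
w_t=\frac{\sqrt{x^2+w^2}}{\sqrt{x^2+1}\,(1+w_x^2)}\Big(w_{ss}-\frac{x}{(1+x^2)^{3/4}}\,w_s\Big).
\]
The maximum principle gives $1\leq w\leq1+\e$. The function $\theta$ also solves a parabolic
equation with no zeroth order term, so $|w_x|\leq C\e$. The equation for $w$ is therefore
uniformly parabolic, with bounded coefficients. By the regularity theory in one space variable
\cite[Chapter VI]{LSU68}, the solution exists for all time. All its $s$-derivatives are bounded,
uniformly in time and in the choice of \eqref{eq:data}. It defines an admissible mean curvature
flow.

The difference of two such solutions solves a linear parabolic equation with bounded
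coefficients. Comparing it with $e^{Ct}\cosh s$ shows the following: if the initial data agree on
$\{|x|\leq R\}$, then the difference tends to $0$ on compact subsets of space-time as
$R\to\infty$, uniformly in the data.

\emph{Step 2: finite $l$.} In this case $w_0$ equals a constant $c\in\{1,1+\e\}$ outside a compact
set. So $w-c$ does not change sign. On bounded time intervals, it decays exponentially in $|s|$,
together with its derivatives. Set
\[
G_j(x,w)=\int_c^w\frac{(y-c)^j\,dy}{4\sqrt{x^2+y^2}},\qquad j=0,1 .
\]
By \eqref{eq:curve},
\[
\frac{d}{dt}\int_\R G_0\,dx=0,\qquad\frac{d}{dt}\int_\R G_1\,dx=-\int_\R w_x\arctan w_x\,dx .
\]
Since $G_1\geq0$, there is a sequence of times tending to infinity along which
$\int w_x^2\,dx\to0$. Along a subsequence, $w$ converges locally uniformly to a constant $c'$. The
function $G_0$ has one sign, so Fatou's lemma gives $\int|G_0(x,c')|\,dx<\infty$. But
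$|G_0(x,c')|$ is comparable to $|c'-c|/(1+|x|)$. Hence $c'=c$.

\emph{Step 3: choice of the radii.} Suppose that $R_1,\dots,R_l$ have been chosen. Let $w^{(l)}$
be the corresponding solution and $c_l$ its value at infinity. By Step 2, there is $t_l\geq l$
with $|w^{(l)}(\cdot,t_l)-c_l|\leq1/l$ on $[-l,l]$. By Step 1, we can choose $R_{l+1}$ so large
that $|w(\cdot,t_l)-c_l|\leq2/l$ on $[-l,l]$ for every solution $w$ whose data \eqref{eq:data}
begin with $R_1,\dots,R_{l+1}$.

The solution with all radii chosen in this way satisfies this bound for every $l$. Since
$c_l=1+\e$ for odd $l$ and $c_l=1$ for even $l$, it tends to $L_{1+\e}$ along the odd times $t_l$
and to $L_1$ along the even ones.
\end{proof}

\end{document}
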